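\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{propo}{Proposition}[section]
\newtheorem{lem}[propo]{Lemma}
\newtheorem{fact}[propo]{Fact}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\WW}{\mathbb W}\newcommand{\XX}{\mathbb X}
\newcommand{\GG}{\mathcal G}\newcommand{\HH}{\mathcal H}
\newcommand{\II}{\mathcal I}\newcommand{\JJ}{\mathcal J}
\newcommand{\KK}{\mathcal K}\newcommand{\YY}{\mathcal Y}
\newcommand{\St}{\mathcal S}\newcommand{\Grid}{\mathcal R}
\newcommand{\e}{\varepsilon}\newcommand{\w}{\mathbf w}
\newcommand{\one}{\mathbf 1}\newcommand{\DP}{\Delta\Pi}

\title{The exact bandwidth condition in Wschebor's theorem\\ for the empirical process}
\author{Claude}
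\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a fixed sample, the increments of the uniform empirical process over cubes of side $a_n$ have a distribution with respect to the position of the cube. Varron proved that this distribution converges almost surely to the law of the Wiener sheet when $a_n$ is regular and smaller than a suitable power of $1/\log n$. We find the necessary and sufficient condition for an arbitrary sequence $a_n\to0$. For nonincreasing sequences it reads $na_n^d\to\infty$ and $a_n^d\log\log n\to0$. Whenever $na_n^d\to\infty$, we also determine the almost sure cluster set. At the critical scale it is a level set of a specific relative entropy, cut by one linear constraint. The sufficiency part extends, uniformly in the bandwidth, to arbitrary densities and to processes indexed by functions.
\end{abstract}

\section{Introduction and statement of the results}

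Wschebor \cite{W} showed that the Gaussian law can be read off a single Brownian path: almost surely, the distribution of $u\mapsto\e^{-1/2}(W(u+\e)-W(u))$ under the Lebesgue measure on $[0,1]$ tends to $\mathcal N(0,1)$ as $\e\to0$. Aza\"is and Wschebor \cite{AW} treated other processes. Le\'on and Rouault \cite{LR} proved the corresponding large deviation principles for one-parameter processes, including a space-time version.

The analogue for the $d$-variate uniform empirical process is due to Varron \cite[Theorem 1]{V1}. He proved that the functional increments over cubes of side $a_n$ converge in this sense to the Wiener sheet, provided that
\begin{equation}\label{old}
a_n\downarrow0,\qquad na_n^d\uparrow\infty,\qquad \liminf_{n\to\infty}\frac{\log(1/a_n)}{\log\log n}>1 .
\end{equation}
In \cite{V2} he considered processes indexed by functions, continuous positive densities, ranges of bandwidths and more general measures on the positions. The constant $1$ in \eqref{old} is there replaced by $1/\alpha$, where $\alpha$ is the exponent in (H$\mu$) below. For the Lebesgue measure this requires $a_n^d\le(\log n)^{-1-\e}$, which is the weakest condition that we know of in the literature. Both papers rest on a variance bound, and neither gives a converse.

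Here we determine the exact range of validity, and what happens beyond it.
\begin{itemize}
\item The threshold is $a_n^d\asymp1/\log\log n$. A series test decides convergence for every sequence $a_n\to0$, with no monotonicity assumption (Theorem \ref{T1}).
\item The same test is sufficient for any density and for classes of functions, uniformly in the bandwidth (Theorem \ref{T2}).
\item The cluster set is identified for every sequence with $a_n\to0$ and $na_n^d\to\infty$ (Theorem \ref{T3}).
\end{itemize}

We first fix the notation. Let $Q:=[0,1]^d$ and $\one:=(1,\dots,1)$. Let $\lambda$ be the Lebesgue measure and $\lambda_I:=\lambda(\cdot\cap I)/\lambda(I)$. We write $[s,t]$ for the closed box with corners $s,t$, and $\|\cdot\|$ for the sup norm. Let $(U_i)_{i\ge1}$ be i.i.d.\ and uniform on $Q$. For $u\in Q$ and $0<a\le1$, the increment $\Delta_n(u,a)\in\ell^\infty(Q)$ is
\[
\Delta_n(u,a)(t):=\frac1{\sqrt{na^d}}\sum_{i=1}^n\Big(1_{[u,u+at]}(U_i)-\PP\big(U_1\in[u,u+at]\big)\Big),\qquad t\in Q .
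\]
For $u\in[0,1-a]^d$ this is the process of \cite{V1}. Let $W$ be the Wiener sheet on $Q$. Given maps $u\mapsto X_n(u)$ and a probability measure $\mu$, we write $X_n\Rightarrow W$ \emph{under} $\mu$ if
\[
\limsup_{n\to\infty}\mu^*\{u:X_n(u)\in F\}\le\PP(W\in F)
\]
for each set $F$ that is closed for $\|\cdot\|$. Equivalently, the reverse inequality holds for the $\liminf$ of the inner measures of open sets.

Throughout, $(a_n)$ is an arbitrary sequence in $(0,1]$ that tends to $0$. For $\alpha>0$ put, with $\inf\emptyset=\infty$,
\[
b_k:=\max_{2^k\le n<2^{k+1}}a_n,\qquad
\kappa_\alpha:=\inf\Big\{c>0:\ \sum_{k}\exp(-c\,b_k^{-\alpha})<\infty\Big\},\qquad \kappa:=\kappa_d .
\]
As is checked in \S\ref{S5},
\begin{equation}\label{kappa}
\kappa_\alpha\le\limsup_{n\to\infty}a_n^\alpha\log\log n,\quad\text{with equality if $(a_n)$ is nonincreasing.}
\end{equation}

\begin{theo}\label{T1}
\emph{(i)} If $na_n^d\to\infty$ and $\kappa=0$, then almost surely, for every Borel set $I\subset Q$ with $\lambda(I)>0$,
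\[
\Delta_n(\cdot,a_n)\Rightarrow W\quad\text{under }\lambda_I .
\]
\emph{(ii)} If one of these two conditions fails, then almost surely this convergence holds for no such $I$.

In particular, for nonincreasing $(a_n)$ the convergence holds if and only if
\[
na_n^d\to\infty\quad\text{and}\quad a_n^d\log\log n\to0 .
\]
\end{theo}

The series cannot be dispensed with in general. If $a_n^d=n^{-1/2}$, except that $a_n^d=1/j$ when $\log_2n=2^{2^j}$, then $\kappa=0$ although $a_n^d\log\log n$ is unbounded.

Our second result concerns an i.i.d.\ sequence $(Z_i)$ with an arbitrary density $p$ on $\RR^d$. Call $u$ \emph{regular} if $p(u)>0$ and $a^{-d}\int_{u+aQ}|p-p(u)|\,d\lambda\to0$ as $a\to0$. Almost every point of $\{p>0\}$ is regular, and so is every point at which $p$ is positive and continuous. We make the following assumptions on a class of functions $\GG$ and a probability measure $\mu$ on $\RR^d$.
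\begin{itemize}
\item[(H$\GG$)] The elements of $\GG$ are Borel, bounded by $1$ and zero outside $Q$. For some $q_0<1$, both $\GG$ and $\GG^*:=\{g(\cdot/q):g\in\GG,\ q_0\le q\le1\}$ are pointwise measurable, that is, they consist of pointwise limits of sequences from a countable subclass. Moreover the covering numbers satisfy
$\int_0^1\sup_P\sqrt{\log\mathcal N(\e,\GG^*,L^2(P))}\,d\e<\infty$, where $P$ runs over all probability measures.
\item[(H$\mu$)] $\mu$-almost every point is regular, and for some $\alpha\in(0,d]$,
\[\delta(h):=\mu^{\otimes2}\{(u,v):|u-v|_\infty\le h\}=O(h^\alpha).\]
\end{itemize}
Let $W_\GG$ be the tight centred Gaussian element of $\ell^\infty(\GG)$ with covariance $\int gg'd\lambda$. With $g_{u,a}(z):=g((z-u)/a)$, we extend the definition of $\Delta_n$ by
\[
\Delta_n(u,a)(g):=\frac1{\sqrt{na^dp(u)}}\sum_{i=1}^n\big(g_{u,a}(Z_i)-\EE g_{u,a}(Z_1)\big),\qquad g\in\GG .
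\]
This field, and the similar ones below, are given the value $0$ where $p(u)=0$.

\begin{theo}\label{T2}
Assume \emph{(H$\GG$)}, \emph{(H$\mu$)} and $\kappa_\alpha=0$. Let $h_n\le a_n$ satisfy $nh_n^d\to\infty$. Then almost surely, for every probability measure $\mu'\ll\mu$ and every sequence $a_n'\in[h_n,a_n]$,
\[
\Delta_n(\cdot,a_n')\Rightarrow W_\GG\quad\text{under }\mu' .
\]
\end{theo}

Thus the bandwidth condition of \cite[Theorem 2]{V2} can be replaced by $a_n^\alpha\log\log n\to0$. If $\mu$ has a density proportional to $p\wedge1$, then $\alpha=d$, and Theorem \ref{T2} covers all absolutely continuous $\mu'$ carried by $\{p>0\}$, with no assumption on $p$. We prove a converse only in the uniform case.

Our third result returns to that case and describes the limit points. Let $D$ be the Skorokhod space on $Q$ (see \cite{BW}). Its closed subspace $C$ of continuous functions that vanish when a coordinate is zero inherits the uniform topology. Let $\WW$ be the law of $W$. Let $\YY$ be the space of probability measures $\nu(du,dx)=du\,\nu_u(dx)$ on $Q\times D$ with first marginal $\lambda$, endowed with the weak topology. Put $\nu_I:=\int\nu_u\,\lambda_I(du)$. The measure
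\[
L_n:=\int_Q\delta_{(u,\Delta_n(u,a_n))}\,du\in\YY
\]
encodes all the laws in Theorem \ref{T1}, since $(L_n)_I$ is the law of $\Delta_n(\cdot,a_n)$ under $\lambda_I$.

Let $\XX$ be the space of additive functions of boxes in $\RR^d$ that are continuous in the corners. For $x\in\XX$, let $\sigma_vx:=x(v+\cdot)$ and $\pi x:=(x([0,t]))_{t\in Q}\in C$. The map $x\mapsto(\pi\sigma_jx)_{j\in\ZZ^d}$ identifies $\XX$ with the Polish space $C^{\ZZ^d}$. White noise $\w$ is a random element of $\XX$ whose coordinates are i.i.d.\ with law $\WW$. Given a law $P$ on $\XX$, let $H_B(P)$ be its relative entropy with respect to the law of $\w$, on the $\sigma$-field generated by the boxes contained in $B$. If $P$ is $\ZZ^d$-invariant, its specific relative entropy is
\[
h(P):=\lim_{T\to\infty}T^{-d}H_{[0,T]^d}(P)=\sup_{T\in\mathbb N}T^{-d}H_{[0,T]^d}(P).
\]
Call $P$ \emph{stationary} if it is invariant under all $\sigma_v$, $v\in\RR^d$. For a law $\gamma$ on $D$ set
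\[
\HH(\gamma):=\inf\{h(P):P\text{ stationary},\ P\circ\pi^{-1}=\gamma\},\qquad m(\gamma):=\int x(\one)\,\gamma(dx).
\]
The mean $m(\gamma)$ exists whenever $\HH(\gamma)<\infty$. Finally, let $\St:=\{P\circ\pi^{-1}:P\text{ stationary}\}$.

\begin{theo}\label{T3}
Assume that $na_n^d\to\infty$. If $\kappa<\infty$, then almost surely $(L_n)$ is relatively compact in $\YY$, with cluster set
\[
\KK_\kappa:=\Big\{\nu\in\YY:\ \int_Q\HH(\nu_u)\,du\le\kappa,\quad\int_Qm(\nu_u)\,du=0\Big\}.
\]
If $\kappa=\infty$, the cluster set is almost surely $\KK_\infty:=\{\nu\in\YY:\nu_u\in\St\text{ for almost every }u\}$.
\end{theo}

\begin{coro}\label{C1}
Assume that $na_n^d\to\infty$. Almost surely, for every Borel set $I\subset Q$ with $0<\lambda(I)<1$, the cluster set of $((L_n)_I)$ is
\[
\Big\{\gamma:\ \lambda(I)\HH(\gamma)+\frac{\lambda(I)^2}{2(1-\lambda(I))}\,m(\gamma)^2\le\kappa\Big\}\quad\text{if }\kappa<\infty,
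\qquad\text{and}\qquad\St\quad\text{if }\kappa=\infty .
\]
\end{coro}

The term in $m(\gamma)$ comes from the fixed sample size, which therefore matters at the critical scale although the increments are local. As $\nu$ runs over $\KK_\kappa$, the profile $u\mapsto m(\nu_u)$ runs over $\{\varphi:\int\varphi=0,\ \int\varphi^2\le2\kappa\}$. This agrees with Finkelstein's law of the iterated logarithm \cite{F}.

The proofs have three ingredients.
\begin{itemize}
\item The whole sample is embedded in one space-time Poisson process. Hoeffding's splitting of $m$-dependent sums \cite{H} then gives exponential bounds in place of the variance bounds of \cite{V1,V2}.
\item The oscillation over a block of sample sizes and bandwidths is dominated by a local field, to which the same bounds apply.
\item A cell-by-cell coupling with white noise, in the spirit of \cite{BJ}, yields a large deviation principle at speed $a^{-d}$, however slowly $na^d$ grows. We pass from it to a cluster set by the scheme that is usual for laws of Strassen type (see, e.g., \cite{DM}).
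\end{itemize}
The first two are set up in \S\ref{S2}. Theorems \ref{T2} and \ref{T3} are proved in \S\ref{S3} and \S\ref{S4}. Theorem \ref{T1} and Corollary \ref{C1} are deduced in \S\ref{S5}.

\section{Poissonisation and concentration tools}\label{S2}

We work in the setting of Theorem \ref{T2}. The uniform case corresponds to $p=1_Q$ and $\GG=\GG^*=\{1_{[0,t]}:t\in Q\}$, which is a pointwise measurable VC class.

Let $N$ be a Poisson process of rate one, independent of $(Z_i)$, with jump times $\tau_1<\tau_2<\cdots$. The points $(Z_i,\tau_i)$ form a Poisson process with intensity $p(z)\,dz\,ds$. Define
\begin{gather*}
\Pi_s(g):=\sum_{i\le N(s)}g(Z_i)-s\,\EE g(Z_1),\qquad \DP_s(u,a)(g):=\frac{\Pi_s(g_{u,a})}{\sqrt{sa^dp(u)}},\\
M_{s,a}:=\sqrt{a^d/s}\,\big(N(s)-s\big),\qquad \ell_{u,a}(g):=\frac{\EE g_{u,a}(Z_1)}{a^d\sqrt{p(u)}},\qquad
\Gamma_s(u,a):=\DP_s(u,a)-M_{s,a}\ell_{u,a}.
\end{gather*}
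Since $N(\tau_n)=n$, we have
\begin{equation}\label{embed}
\Delta_n(u,a)=\sqrt{\tau_n/n}\;\Gamma_{\tau_n}(u,a),\qquad\text{and}\quad\tau_n/n\to1\text{ almost surely.}
\end{equation}

We shall discretise the time $s$ and the bandwidth $a$ by pairs $(S,1/R)$, with $R$ an integer. The notation $(S,R)\to\infty$ refers to any sequence of pairs along which $R\to\infty$ and $S/R^d\to\infty$. The maximal Bernstein inequality $\PP(\sup_{s\le T}|N(s)-s|>x)\le2\exp(-x^2/(2T+2x/3))$ shows that, for fixed $b,y>0$ and eventually as $(S,R)\to\infty$,
\begin{equation}\label{bern}
\PP\Big(\sup_{s\le bS}|N(s)-s|>y\sqrt{SR^d}\Big)\le2\exp\Big(-\frac{y^2R^d}{4b}\Big).
\end{equation}

Let $B_j:=(j+[0,1)^d)/R$ for $j\in\ZZ^d$. Call a jointly measurable real field $Y(u)$ \emph{$R$-local} if, for each $e\in\{0,1\}^d$, its restrictions to the cells $B_j$, $j\in e+2\ZZ^d$, are independent. This is the case when $Y(u)$ depends only on the Poisson points with $Z_i\in u+Q/R$.

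\begin{propo}\label{conc}
Let $Y\ge0$ be $R$-local and let $\e,\theta>0$. Then
\begin{equation}\label{chern}
\PP\Big(\int_QY\,d\lambda>\e\Big)\le\exp\Big(-2^{-d}R^d\big(\theta\e-\log\sup_{u\in Q}\EE e^{\theta Y(u)}\big)\Big).
\end{equation}
If moreover $Y\le1$, then
\begin{equation}\label{hoef}
\PP\Big(\Big|\int(Y-\EE Y)\,d\mu\Big|>\e\Big)\le2\exp\Big(-\frac{2^{1-d}\e^2}{\delta(1/R)}\Big).
\end{equation}
\end{propo}

\begin{proof}
Suppose that $X_j$ is a function of the restriction of $Y$ to $B_j$. H\"older's inequality over the $2^d$ classes $e+2\ZZ^d$ gives
\[
\EE\exp\Big(2^{-d}\sum_jX_j\Big)\le\prod_j\big(\EE e^{X_j}\big)^{2^{-d}}.
\]
For \eqref{chern}, take $X_j=\theta R^d\int_{B_j}Yd\lambda$ over the $R^d$ cells in $Q$. Jensen's inequality gives $\EE e^{X_j}\le\sup_u\EE e^{\theta Y(u)}$, and Markov's inequality concludes.

For \eqref{hoef}, take $X_j=\pm2^d\theta\int_{B_j}(Y-\EE Y)d\mu$. Hoeffding's lemma gives $\EE e^{X_j}\le\exp(4^d\theta^2\mu(B_j)^2/8)$. Now use $\sum_j\mu(B_j)^2\le\delta(1/R)$ and optimise over $\theta$.
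\end{proof}

We need the following central limit theorem for triangular arrays.

\begin{fact}[{\cite[\S2.8.3]{VW}}]\label{clt}
Let $\mathcal F$ be a uniformly bounded, pointwise measurable class with finite uniform entropy integral. Let $P_k\to P_0$ in total variation. Then the empirical process of a $k$-sample from $P_k$ converges in distribution in $\ell^\infty(\mathcal F)$ to a tight $P_0$-Brownian bridge.
\end{fact}

For $0<\eta<1/2$ define the block
\[
V_\eta(S,R):=\Big\{(s,a):\ |s/S-1|<\eta,\ \ \frac1{R+1}<a\le\frac1R\Big\}.
\]

\begin{lem}\label{local}
There are $R$-local fields $\Omega=\Omega_{S,R,\eta}$ with values in $[0,1]$, and numbers $w(\eta)$ tending to $0$ with $\eta$, that have the following properties.
\begin{itemize}
\item[\rm(a)] For all $R$ large enough (depending on $\eta$), all $u$ and all $(s,a)\in V_\eta(S,R)$,
\[1\wedge\|\DP_s(u,a)-\DP_S(u,1/R)\|\le\Omega(u).\]
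\item[\rm(b)] If $u$ is regular and $(S,R)\to\infty$, then $\DP_S(u,1/R)$ converges in distribution to $W_\GG$, and $\EE\Omega(u)\to w(\eta)$.
\end{itemize}
\end{lem}

\begin{proof}
For $(r,g)\in[0,2]\times\GG^*$ put $X_u(r,g):=\Pi_{rS}(g_{u,1/R})/\sqrt{SR^{-d}p(u)}$. Define $\Omega(u):=\Phi_\eta(X_u)$, where
\[
\Phi_\eta(x):=1\wedge\Big(2\eta\|x\|+\sup\big\{|x(r,g)-x(1,g')|:\ |r-1|<\eta,\ g,g'\in\GG^*,\ \|g-g'\|_{L^2(\lambda)}<\eta\big\}\Big).
\]
By (H$\GG$) and right continuity in $r$, the suprema can be taken over countable sets. So $\Omega$ is jointly measurable, and it is $R$-local.

(a) Write $s=rS$ and $a=q/R$. Then $\DP_s(u,a)(g)=(rq^d)^{-1/2}X_u(r,g(\cdot/q))$. For large $R$ we have $q\ge q_0$ and $|(rq^d)^{-1/2}-1|\le2\eta$. We also have $\sup_{g\in\GG}\|g(\cdot/q)-g\|_{L^2(\lambda)}<\eta$, because $\GG$ is totally bounded in $L^2(\lambda)$ and dilations are strongly continuous contractions there. This proves (a).

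(b) Consider the points $(R(Z_i-u),\tau_i/S)$ that fall in $Q\times[0,2]$. Their number $T$ is Poisson with mean $\EE T\sim2SR^{-d}p(u)\to\infty$. Given $T$, they are i.i.d.\ with a law $P_R$ that tends in total variation to the uniform law $P_0$. Let $\mathbb G_T$ be their empirical process. For $f=g\otimes1_{[0,r]}$,
\[
X_u(r,g)=\frac{\sqrt T\,\mathbb G_T(f)+(T-\EE T)P_R(f)}{\sqrt{SR^{-d}p(u)}} .
\]
The class of these $f$ satisfies the assumptions of Fact \ref{clt}. Conditioning on $T$, we see that $X_u$ converges in distribution in $\ell^\infty([0,2]\times\GG^*)$. The limit $X$ is tight, centred and Gaussian, with covariance $2P_0(ff')=(r\wedge r')\int gg'd\lambda$. Its paths are bounded, and uniformly continuous for $|r-r'|+\|g-g'\|_{L^2(\lambda)}$. Since $\Phi_\eta$ is bounded and continuous, (b) holds with $w(\eta):=\EE\Phi_\eta(X)$.
\end{proof}

Let $S(n)$ be the largest integer power of $1+\eta/2$ that does not exceed $n$. By \eqref{embed}, almost surely for all large $n$,
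\begin{equation}\label{inblock}
(\tau_n,a)\in V_\eta\big(S(n),\lfloor1/a\rfloor\big)\quad\text{for every }a\in(0,1].
\end{equation}
Define the grid
\[
\Grid_\eta:=\big\{(S(n),\lfloor1/a\rfloor):\ n\ge1,\ h_n\le a\le a_n\big\}.
\]
Each $n$ contributes finitely many pairs, and each pair comes from finitely many $n$. Since $a_n\to0$ and $nh_n^d\to\infty$, we have $(S,R)\to\infty$ along any enumeration of $\Grid_\eta$.

\begin{lem}\label{sum}
If $c>\kappa_\alpha$, then $\sum_{(S,R)\in\Grid_\eta}\exp(-cR^\alpha)<\infty$.
\end{lem}

\begin{proof}
Take $\kappa_\alpha<c''<c'<c$. The integers $n\in[2^k,2^{k+1})$ produce a bounded number of values of $S$, and only values $R\ge R_k:=\lfloor1/b_k\rfloor$. Their contribution is therefore at most a constant times
\[
\exp(-c'R_k^\alpha)\sum_{R\ge1}\exp(-(c-c')R^\alpha).
\]
Since $R_kb_k\to1$, this is $O(\exp(-c''b_k^{-\alpha}))$, which is summable in $k$.
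\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S3}

Let $\GG_0$ be a countable pointwise dense subclass of $\GG$. Let $\mathfrak F$ be a countable family of Lipschitz maps $\ell^\infty(\GG)\to[0,1]$ made up of:
\begin{itemize}
\item for each finite tuple $g_1,\dots,g_k\in\GG_0$, functions of $(x(g_1),\dots,x(g_k))$ that determine weak convergence on $\RR^k$;
\item the moduli $1\wedge\sup\{|x(g)-x(g')|:g,g'\in\GG_0,\ \|g-g'\|_{L^2(\lambda)}<\e\}$, for rational $\e>0$.
\end{itemize}
For our processes, dominated convergence shows that these moduli do not change when $\GG_0$ is replaced by $\GG$. Hence, if $\int F(X_n(u))\,\mu'(du)\to\EE F(W_\GG)$ for all $F\in\mathfrak F$, we have asymptotic equicontinuity and convergence of marginals. It follows that $X_n\Rightarrow W_\GG$ under $\mu'$ \cite[Theorems 1.5.4 and 1.5.7]{VW}.

\medskip\noindent\textbf{Step 1: convergence along the grid.}
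Fix $F\in\mathfrak F$, a box $B$ with rational corners, and a rational $\eta\in(0,1/2)$. Apply \eqref{hoef} to $1_B(u)F(\DP_S(u,1/R))$ and to $\Omega(u)$. By (H$\mu$), the resulting bounds are at most $2\exp(-cR^\alpha)$ for some $c=c(\e)>0$. Since $\kappa_\alpha=0$, Lemma \ref{sum} shows that they are summable over $\Grid_\eta$. The expectations converge by Lemma \ref{local}(b) and dominated convergence. So, by the Borel--Cantelli lemma, almost surely along $\Grid_\eta$,
\begin{equation}\label{grid}
\int_BF\big(\DP_S(u,1/R)\big)\,\mu(du)\to\mu(B)\,\EE F(W_\GG),\qquad\int\Omega\,d\mu\to w(\eta).
\end{equation}
In the same way, \eqref{bern} and $R^d\ge R^\alpha$ give, almost surely along $\Grid_\eta$,
\begin{equation}\label{mass}
\sup_{(s,a)\in V_\eta(S,R)}|M_{s,a}|\le2\sup_{s\le2S}\frac{|N(s)-s|}{\sqrt{SR^d}}\to0 .
\end{equation}
From now on we fix an outcome for which \eqref{embed}, \eqref{inblock}, \eqref{grid} and \eqref{mass} hold for all of these countably many $F,B,\eta$.

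\medskip\noindent\textbf{Step 2: blocking.}
Let $a_n'\in[h_n,a_n]$ be any sequence. We have $|F(x)-F(y)|\le c_F(1\wedge\|x-y\|)$ for some constant $c_F$. Hence \eqref{inblock}, Lemma \ref{local}(a) and \eqref{grid} yield
\[
\limsup_{n\to\infty}\Big|\int_BF\big(\DP_{\tau_n}(u,a_n')\big)\,\mu(du)-\mu(B)\,\EE F(W_\GG)\Big|\le c_F\,w(\eta).
\]
Let $\eta\to0$. Since $0\le F\le1$ and the functions $1_B$ span a dense subspace of $L^1(\mu)$, we may replace $1_B$ by $d\mu'/d\mu$. Thus $\DP_{\tau_n}(\cdot,a_n')\Rightarrow W_\GG$ under $\mu'$.

\medskip\noindent\textbf{Step 3: return to the empirical process.}
At a regular point, $\limsup_{a\to0}\|\ell_{u,a}\|\le\sqrt{p(u)}$. So \eqref{mass} shows that $\|M_{\tau_n,a_n'}\ell_{u,a_n'}\|\to0$ for $\mu'$-almost every $u$. The theorem now follows from \eqref{embed} and Slutsky's lemma.\qed

\section{Proof of Theorem \ref{T3}}\label{S4}

We are now in the uniform case, and we take $h_n=a_n$ in the definition of $\Grid_\eta$. Put $\ell(t):=\lambda([0,t])$ and $Q_R:=[0,1-1/R]^d$. Then $\lambda(Q\setminus Q_R)\le d/R$, and $\ell_{u,a}=\ell$ for $u\in Q_R$ and $a\le1/R$.

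Give $Q\times D$ the sum of the distance $|\cdot|_\infty$ and the Skorokhod distance; the latter is at most the sup distance. Metrise $\YY$ by $\beta(\nu,\nu'):=\sup|\int Fd\nu-\int Fd\nu'|$, where $F:Q\times D\to[0,1]$ runs over the $1$-Lipschitz functions. For a measurable $X:Q\to D$, let $L(X):=\int_Q\delta_{(u,X(u))}du$. Then
\begin{equation}\label{rho}
\beta\big(L(X),L(X')\big)\le\rho(X,X'):=\int_Q1\wedge\|X(u)-X'(u)\|\,du .
\end{equation}

We shall use three elementary properties of $\YY$.
\begin{itemize}
\item The map $\nu\mapsto\nu_I$ is continuous for each Borel set $I$ with $\lambda(I)>0$, as one sees by approximating $1_I$ in $L^1$ by continuous functions.
\item Let $\nu_{[j]}:=\sum_A\lambda|_A\otimes\nu_A$, the sum being over the dyadic cubes of side $2^{-j}$. Then $\beta(\nu,\nu_{[j]})\le2^{-j}$.
\item For almost every $u$, $\nu_A\to\nu_u$ as the dyadic cube $A$ shrinks to $u$, by martingale convergence.
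\end{itemize}

By \eqref{embed}, the sequences $L_n$ and $\widetilde L_n:=L(\Gamma_{\tau_n}(\cdot,a_n))$ converge along the same subsequences to the same limits. It is therefore enough to study $\widetilde L_n$.

\subsection{Large deviations}

For $y\in\RR$, let $\gamma^y$ and $\nu^y$ be the images of $\gamma$ and $\nu$ under the addition of the drift $y\ell$. We write $H(\gamma|\WW)$ for relative entropy, and recall that
\begin{equation}\label{entineq}
\int F\,d\gamma\le H(\gamma|\WW)+\log\int e^F\,d\WW .
\end{equation}

\begin{lem}\label{H}
\emph{(a)} The function $\HH$ is convex, $\HH(\WW)=0$, and $\HH(\gamma)\ge H(\gamma|\WW)$. If $\HH(\gamma)<\infty$, then $\HH(\gamma)\ge m(\gamma)^2/2$ and
\[\HH(\gamma^y)=\HH(\gamma)+y\,m(\gamma)+y^2/2 .\]
\emph{(b)} The set $\St$ is convex and closed, and $\{\HH<\infty\}$ is a dense subset of it.
\end{lem}

\begin{proof}
(a) The function $h$ is convex and $h(P)\ge H_Q(P)$. The bound by $m(\gamma)^2/2$ follows from \eqref{entineq} with $F(x)=m(\gamma)x(\one)$. On $[0,T]^d$, the law of $\w-y\lambda$ has density $\exp(-yx([0,T]^d)-y^2T^d/2)$ with respect to that of $\w$. So, if $P$ is stationary with $h(P)<\infty$ and $P\circ\pi^{-1}=\gamma$, adding $y\lambda$ to the field increases $H_{[0,T]^d}(P)$ by $T^d(y\,m(\gamma)+y^2/2)$. The formula follows.

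(b) Convexity is clear. Suppose that the $P_k$ are stationary and $P_k\circ\pi^{-1}\to\gamma$. Then $(P_k)$ is tight on $C^{\ZZ^d}$, and any limit point is stationary with marginal $\gamma$. So $\St$ is closed.

Now let $P$ be stationary with marginal $\gamma$, and let $T$ be a large integer. Since $\WW$ has full support in $C$, the restriction of $P$ to $[0,T]^d$ is a weak limit of laws $P'$ that have a bounded density with respect to $\WW^{\otimes T^d}$. Tile $\RR^d$ with independent copies of $P'$, and shift the result by a uniform vector of $[0,T]^d$. This gives a stationary law $P''$, and by convexity $h(P'')\le T^{-d}H_{[0,T]^d}(P')<\infty$.

The marginal $P''\circ\pi^{-1}$ is within $d/T$, in total variation, of the law of $\pi\sigma_vx$, where $x\sim P'$ and $v$ is uniform on $[0,T-1]^d$. This last law depends continuously on $P'$, and it equals $\gamma$ when $P'$ is the restriction of $P$. Hence $\gamma$ lies in the closure of $\{\HH<\infty\}$.
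\end{proof}

Put $\II(\nu):=\int_Q\HH(\nu_u)\,du$ and $m(\nu):=\int x(\one)\,\nu(du,dx)$. By \eqref{entineq}, $m(\nu)$ exists when $\II(\nu)<\infty$. Define
\[
\JJ(\nu):=\begin{cases}\II(\nu)&\text{if }\II(\nu)<\infty\text{ and }m(\nu)=0,\\ \infty&\text{otherwise.}\end{cases}
\]
This function is convex and vanishes only at $\lambda\otimes\WW$. For finite $\kappa$ we have $\KK_\kappa=\{\JJ\le\kappa\}$.

Our starting point is the process-level large deviation principle (LDP) for i.i.d.\ fields, which goes back to \cite{Co,FO,O}. We state it for the field $\w\in C^{\ZZ^d}$. A rate function is \emph{good} if its level sets are compact.

\begin{fact}[{\cite[Chapter 6]{RS}}]\label{field}
The empirical fields $T^{-d}\sum_{j\in\{0,\dots,T-1\}^d}\delta_{\sigma_j\w}$ satisfy the LDP in the weak topology with speed $T^d$. The rate function is good; it equals $h$ on $\ZZ^d$-invariant laws and $\infty$ elsewhere.
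\end{fact}

\begin{propo}\label{ldp}
As $(S,R)\to\infty$, the measures $L_{S,R}:=L(\Gamma_S(\cdot,1/R))$ satisfy the LDP in $\YY$ with speed $R^d$ and good rate function $\JJ$.
\end{propo}

\begin{proof}
We use the contraction principle, exponential equivalence and the Dawson--G\"artner theorem \cite[Theorems 4.2.1, 4.2.13 and 4.6.1]{DZ}. Call a sequence of random variables $\xi$ \emph{negligible} if $R^{-d}\log\PP(|\xi|>\e)\to-\infty$ for every $\e>0$.

\medskip\noindent\textbf{Step 1: white noise in one cube.}
The map $P\mapsto\bar P:=\int_QP\circ\sigma_v^{-1}\,dv$ is continuous and fixes the stationary laws. If $P$ is $\ZZ^d$-invariant, then $\bar P$ is stationary. By convexity,
\[
H_{[0,T]^d}(\bar P)\le\int_QH_{v+[0,T]^d}(P)\,dv\le H_{[0,T+1]^d}(P),
\]
so $h(\bar P)\le h(P)$. Contracting Fact \ref{field} by $P\mapsto\bar P\circ\pi^{-1}$, we find that $T^{-d}\int_{[0,T]^d}\delta_{\pi\sigma_v\w}\,dv$ satisfies the LDP with speed $T^d$ and good rate function $\HH$. This extends to real $T\to\infty$, because rounding $T$ changes the measure by $O(1/T)$ in total variation. In particular $\HH$ is lower semicontinuous.

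\medskip\noindent\textbf{Step 2: the spatial profile.}
Let $\Lambda_R:=L(u\mapsto\pi\sigma_{Ru}\w)$. It belongs to the closed subspace $\YY_C\subset\YY$ of measures carried by $Q\times C$. Fix $j$, and consider the dyadic cubes $A$ of side $2^{-j}$. In each $(\Lambda_R)_A$, discard the points $u$ with $u+Q/R\not\subset A$ and renormalise. This makes the measures independent, and changes them by $O(1/R)$ in total variation. By Step 1, the vector $((\Lambda_R)_A)_A$ satisfies the LDP with speed $R^d$ and good rate function $\sum_A\lambda(A)\HH(\nu_A)$.

By Kolmogorov's extension theorem, each consistent family $(\nu_A)_{A\text{ dyadic}}$ of laws on $C$ comes from a unique $\nu\in\YY_C$. Since $\beta(\nu,\nu_{[j]})\le2^{-j}$, the space $\YY_C$ is homeomorphic to the projective limit. The Dawson--G\"artner theorem gives the LDP for $\Lambda_R$, with good rate function
\[
\sup_j\sum_A\lambda(A)\HH(\nu_A)=\II(\nu).
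\]
In this equality, ``$\le$'' is Jensen's inequality. The converse follows from $\nu_A\to\nu_u$, lower semicontinuity and Fatou's lemma.

\medskip\noindent\textbf{Step 3: fixing the total mass.}
Let $\bar w_R:=R^{-d}\w([0,R]^d)$. The difference $m(\Lambda_R)-\bar w_R$ is $R^{-d}$ times the Wiener integral of $1_{[0,R]^d}*1_Q-1_{[0,R]^d}$. This function is bounded by $1$ and supported by a set of volume $O(R^{d-1})$. So the difference is centred Gaussian with variance $O(R^{-d-1})$, and is negligible.

The functional $m$ is not continuous. Let $m_K$ be the continuous functional obtained by truncating $x(\one)$ at $\pm K$. Put $\psi_K(x):=(|x(\one)|-K)^+$ and $c_K(\theta):=\log\EE e^{\theta\psi_K(W)}$. Then $|m-m_K|(\nu)\le\int\psi_K\,d\nu$, and $c_K(\theta)\to0$ as $K\to\infty$ for each $\theta>0$. By \eqref{entineq} and \eqref{chern} respectively,
\[
|m-m_K|(\nu)\le\frac{\II(\nu)+c_K(\theta)}\theta,\qquad
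\PP\big(|m-m_K|(\Lambda_R)>\e\big)\le e^{-2^{-d}R^d(\theta\e-c_K(\theta))}.
\]

Consider the continuous maps $f_K(\nu):=\nu^{-m_K(\nu)}$ and the map $f(\nu):=\nu^{-m(\nu)}$, where $m(\nu):=0$ if the integral does not exist. Since $\beta(\nu^y,\nu^{y'})\le|y-y'|$, we obtain that $f_K\to f$ uniformly on the level sets of $\II$, and that for every $\e>0$
\[
\lim_{K\to\infty}\limsup_{R\to\infty}R^{-d}\log\PP\Big(\beta\big(f_K(\Lambda_R),\Lambda_R^{-\bar w_R}\big)>\e\Big)=-\infty .
\]
These are the hypotheses of the approximate contraction principle \cite[Theorem 4.2.23]{DZ}. Its conclusion is that $\Lambda_R^{-\bar w_R}$ satisfies the LDP with good rate function $\nu\mapsto\inf\{\II(\nu'):f(\nu')=\nu\}$.

By Lemma \ref{H}(a), this infimum is infinite unless $\II(\nu)<\infty$ and $m(\nu)=0$. In that case it equals $\inf_y\II(\nu^y)=\inf_y(\II(\nu)+y^2/2)=\II(\nu)$. The rate function is therefore $\JJ$.

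\medskip\noindent\textbf{Step 4: coupling.}
The processes $\xi_j:=\DP_S(j/R,1/R)$, $j\in\{0,\dots,R-1\}^d$, are i.i.d.\ and determine $L_{S,R}$. By Lemma \ref{local}(b), their common law tends to $\WW$. Convergence in $D$ to a continuous limit is uniform. So, by Skorokhod's representation theorem, we can couple them with $\w$ in such a way that the pairs $(\xi_j,\pi\sigma_j\w)$ are i.i.d.\ and $\zeta_j:=\|\xi_j-\pi\sigma_j\w\|\to0$ in probability.

A box $[Ru,Ru+t]$ with $u\in Q_R$ splits into at most $2^d$ boxes, each contained in a unit cell $j+Q$. The mass of each piece is an alternating sum of $2^d$ values, or left limits, of the distribution function of that cell. Hence
\[
\rho\big(\DP_S(\cdot,1/R),\,u\mapsto\pi\sigma_{Ru}\w\big)\le\frac dR+\frac{4^d}{R^d}\sum_j(1\wedge\zeta_j).
\]
Since $M_{S,1/R}=R^{-d}\sum_j\xi_j(\one)$, we also have
\[
|M_{S,1/R}-\bar w_R|\le R^{-d}\sum_j|\xi_j(\one)-\w(j+Q)| .
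\]
In each of these two sums the terms are i.i.d.\ and tend to $0$ in probability. Their exponential moments of every order remain bounded, because $\xi_j(\one)$ is a standardised Poisson variable with parameter $S/R^d\to\infty$. By uniform integrability, their moment generating functions tend to $1$ pointwise. The Chernoff bound then shows that both right-hand sides are negligible. By \eqref{rho}, so is $\beta(L_{S,R},\Lambda_R^{-\bar w_R})$, and the proposition follows from Step 3.
\end{proof}

\begin{propo}\label{osc}
Let $\e,K>0$. There is an $\eta\in(0,1/2)$ such that, eventually as $(S,R)\to\infty$, outside an event of probability at most $\exp(-KR^d)$,
\[
\rho\big(\Gamma_s(\cdot,a),\Gamma_S(\cdot,1/R)\big)\le\e\quad\text{for all }(s,a)\in V_\eta(S,R).
\]
\end{propo}

\begin{proof}
Put
\[
\Xi:=\sup_{|s/S-1|<\eta}\frac{|N(s)-s-N(S)+S|}{\sqrt{SR^d}} .
\]
With $s=rS$ and $a=q/R$ we have $M_{s,a}=\sqrt{q^d/r}\,(N(s)-s)/\sqrt{SR^d}$, and $|\sqrt{q^d/r}-1|\le2\eta$ for large $R$. By Lemma \ref{local}(a), the distance to be estimated is at most
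\[
\frac dR+\int_{Q_R}\Omega\,d\lambda+2\eta|M_{S,1/R}|+2\Xi .
\]

Choose $\theta$ with $2^{-d}(\theta\e/4-1)\ge K+1$, and let $\eta$ be so small that $e^\theta w(\eta)<1$. The law of $\Omega(u)$ is the same for all $u\in Q_R$. So Lemma \ref{local}(b) gives, eventually, $\sup_{u\in Q_R}\EE e^{\theta\Omega(u)}\le1+e^\theta\sup_{u\in Q_R}\EE\Omega(u)\le2$. By \eqref{chern}, the integral exceeds $\e/4$ with probability at most $\exp(-(K+1)R^d)$.

Next apply \eqref{bern} to $N$, and to the increments of $N$ after time $(1-\eta)S$ with $b=2\eta$. This gives
\[
\PP\big(2\eta|M_{S,1/R}|>\e/4\big)\le2\exp\Big(-\frac{\e^2R^d}{256\,\eta^2}\Big),\qquad
\PP\big(2\Xi>\e/4\big)\le2\exp\Big(-\frac{\e^2R^d}{2048\,\eta}\Big).
\]
For small $\eta$ both bounds are at most $2\exp(-(K+1)R^d)$, which completes the proof.
\end{proof}

\subsection{Upper bounds}

Assume that $\kappa<\infty$, and fix $\e>0$. Since $\JJ$ is good, $\KK_\kappa$ is compact and the infimum of $\JJ$ over the closed set $\{\nu:\beta(\nu,\KK_\kappa)\ge\e\}$ is larger than $\kappa$. Let $c$ lie strictly between these two numbers, and take $\eta$ from Proposition \ref{osc} with $K=c$.

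By Proposition \ref{ldp}, for all but finitely many $(S,R)\in\Grid_\eta$,
\[
\PP\big(\beta(L_{S,R},\KK_\kappa)\ge\e\big)\le\exp(-cR^d).
\]
The exceptional event of Proposition \ref{osc} obeys the same bound. By Lemma \ref{sum}, almost surely only finitely many of these events occur. With \eqref{inblock} and \eqref{rho}, we get $\beta(\widetilde L_n,\KK_\kappa)\le2\e$ for all large $n$.

Thus, almost surely, $(\widetilde L_n)$ is relatively compact and its cluster points lie in $\KK_\kappa$. If $\kappa=0$, then $\KK_0=\{\lambda\otimes\WW\}$ and the theorem is proved.

\subsection{Lower bounds}\label{lower}

Assume that $0<\kappa\le\infty$. Fix $\nu$ and $c$ with $\JJ(\nu)<c<\kappa$, and fix $\e>0$. We show that almost surely $\beta(\widetilde L_n,\nu)\le3\e$ for infinitely many $n$.

\medskip\noindent\textbf{Step 1: choice of a subsequence.}
Pick $n_k\in[2^k,2^{k+1})$ with $a_{n_k}=b_k$. Put $R_k:=\lfloor1/b_k\rfloor$ and $x_k:=\exp(-cR_k^d)$. Then $(n_k,R_k)\to\infty$ and $x_k\to0$. Since $c<\kappa$, we have $\sum_kx_k=\infty$.

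We can therefore find disjoint finite sets $E_1,E_2,\dots$ of indices with $x_k\le2^{-i}$ on $E_i$ and $1\le\sum_{k\in E_i}x_k\le2$. Over their union, $\sum x_k$ diverges and $\sum x_k^2$ converges.

Take $\eta$ from Proposition \ref{osc} with $K=2c$, and an integer $J$ with $2^{1-J}<\eta$. Intersecting $\bigcup_iE_i$ with a suitable residue class modulo $J$, we obtain a set $E$ such that
\begin{equation}\label{two}
\sum_{k\in E}x_k=\infty,\qquad\sum_{k\in E}x_k^2<\infty,
\end{equation}
and such that the time intervals $(2^{1-J}n_k,n_k]$, $k\in E$, are disjoint.

\medskip\noindent\textbf{Step 2: independent pieces.}
Let $S_k:=(1-2^{1-J})n_k$. Define $\Gamma_k'$ in the same way as $\Gamma_{S_k}(\cdot,1/R_k)$, but from the Poisson points with $\tau_i\in(2^{1-J}n_k,n_k]$. The fields $\Gamma_k'$, $k\in E$, are independent. By Proposition \ref{ldp},
\[
\PP\big(\beta(L(\Gamma_k'),\nu)<\e\big)\ge x_k\quad\text{for all large }k.
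\]
By \eqref{two}, almost surely these events occur for infinitely many $k\in E$.

\medskip\noindent\textbf{Step 3: return to the original sequence.}
Reversing time on $[0,n_k]$ preserves the law of the Poisson process on that interval. It leaves $\Gamma_{n_k}(\cdot,1/R_k)$ unchanged, and it turns $\Gamma_k'$ into $\Gamma_{S_k}(\cdot,1/R_k)$. Since $(S_k,1/R_k)\in V_\eta(n_k,R_k)$, Proposition \ref{osc} gives, for large $k$,
\[
\PP\big(\rho(\Gamma_k',\Gamma_{n_k}(\cdot,1/R_k))>\e\big)\le x_k^2 .
\]
Moreover, almost surely $(\tau_{n_k},a_{n_k})\in V_\eta(n_k,R_k)$ for all large $k$. By \eqref{two}, Proposition \ref{osc} and the Borel--Cantelli lemma, almost surely for all large $k\in E$, both $\Gamma_k'$ and $\Gamma_{\tau_{n_k}}(\cdot,a_{n_k})$ are within $\rho$-distance $\e$ of $\Gamma_{n_k}(\cdot,1/R_k)$. Together with Step 2, this proves the claim.

\medskip
The space $\YY$ is separable and cluster sets are closed. So the cluster set almost surely contains the closure of $\{\JJ<\kappa\}$. If $\kappa<\infty$, this closure is $\KK_\kappa$: for $\nu\in\KK_\kappa$ and $0<\e<1$, convexity gives $\JJ((1-\e)\nu+\e\,\lambda\otimes\WW)<\kappa$. This proves Theorem \ref{T3} for finite $\kappa$.

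\subsection{The case $\kappa=\infty$}\label{super}

We first show that $\KK_\infty$ lies in the closure of $\{\JJ<\infty\}$, and hence in the cluster set. Let $\nu\in\KK_\infty$. Since $\St$ is closed and convex, each $\nu_A$ belongs to $\St$. In $\nu_{[j]}$, replace each $\nu_A$ by a nearby law with $\HH<\infty$, using Lemma \ref{H}(b). Then, on a single cube $A$, use instead $\WW^y$, with $y$ chosen to make the total mean zero. This last change moves the measure by at most $2^{-jd}$. The resulting measure has $\JJ<\infty$, and it can be made arbitrarily close to $\nu$.

For the reverse inclusion we prove that, almost surely, for every Borel set $I\subset Q$ with $\lambda(I)>0$,
\begin{equation}\label{inS}
\text{every cluster point of }((L_n)_I)\text{ belongs to }\St .
\end{equation}
Almost surely, no two sample points share a coordinate. For given $n$, spread the mass of each $U_i$, $i\le n$, uniformly over a cube around it. Take these cubes so small that no hyperplane orthogonal to a coordinate axis meets two of them. The resulting measure $F_n$ differs from $\sum_{i\le n}\delta_{U_i}$ by at most $2d$ on every box. Put
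\[
z_n(B):=(na_n^d)^{-1/2}\big(F_n(a_nB)-n\lambda(a_nB\cap Q)\big).
\]
Then $z_n\in\XX$, and $\|\pi\sigma_{u/a_n}z_n-\Delta_n(u,a_n)\|\le2d\,(na_n^d)^{-1/2}\to0$ uniformly in $u$.

Let $P_n$ be the law of $\sigma_{u/a_n}z_n$ under $\lambda_I$, and suppose that $(L_n)_I\to\gamma$ along a subsequence. Along it we have $P_n\circ\pi^{-1}\to\gamma$, and $\gamma(C)=1$ because $C$ is closed in $D$. For each $v$, the total variation distance between $P_n$ and $P_n\circ\sigma_v^{-1}$ is at most $\lambda(I\,\triangle\,(I+a_nv))/\lambda(I)$, which tends to $0$. So every coordinate marginal of $P_n$ converges to $\gamma$. The subsequence is therefore tight on $C^{\ZZ^d}$, and its limit points are stationary with marginal $\gamma$. This proves \eqref{inS}.

If $\nu$ is a cluster point of $(L_n)$, then \eqref{inS} gives $\nu_A\in\St$ for every dyadic cube $A$. Since $\St$ is closed, $\nu_u\in\St$ for almost every $u$.\qed

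\section{Proofs of Theorem \ref{T1} and Corollary \ref{C1}}\label{S5}

\begin{proof}[Proof of \eqref{kappa}]
We have $c_0:=\limsup_na_n^\alpha\log\log n=\limsup_kb_k^\alpha\log k$. If $c>c_0$, then $\exp(-cb_k^{-\alpha})\le k^{-1-\e}$ for some $\e>0$ and all large $k$. Hence $\kappa_\alpha\le c_0$. Now let $(a_n)$ be nonincreasing and $c>\kappa_\alpha$. The terms $\exp(-cb_k^{-\alpha})$ are nonincreasing and summable, so they are $O(1/k)$. This gives $c_0\le c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Part (i) is Theorem \ref{T2} in the uniform case, with $\mu=\lambda_Q$, $\alpha=d$ and $h_n=a_n$.

For (ii), suppose first that $na_n^d\not\to\infty$. For $u\in[0,1-a_n]^d$, the value $\Delta_n(u,a_n)(\one)$ lies in a fixed translate of $(na_n^d)^{-1/2}\ZZ$. For some $\e>0$ this lattice has spacing at least $2\e$ for infinitely many $n$. So one of the intervals $(0,\e)$ and $(\e,2\e)$ is missed by the lattice infinitely often. Along these $n$, the set of $u$ for which $\Delta_n(u,a_n)(\one)$ falls in that interval has measure at most $da_n\to0$. This rules out convergence to $W$ under any $\lambda_I$.

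Suppose next that $na_n^d\to\infty$ and $\kappa>0$. Take $y>0$ with $y^2/2\le\kappa$, and put $\gamma:=\frac12(\WW^y+\WW^{-y})$. Then $m(\gamma)=0$, and $\HH(\gamma)\le y^2/2$ by Lemma \ref{H}(a). By Theorem \ref{T3}, almost surely $L_n\to\lambda\otimes\gamma$ along some subsequence. Along it, $(L_n)_I\to\gamma$ for every $I$. But $\gamma\ne\WW$, since $x(\one)$ has variance $1+y^2$ under $\gamma$.

The last assertion of the theorem follows from \eqref{kappa}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Let $\kappa<\infty$. By relative compactness and continuity, the cluster set of $((L_n)_I)$ is $\{\nu_I:\nu\in\KK_\kappa\}$. For $\nu\in\KK_\kappa$, Jensen's inequality gives $\int_I\HH(\nu_u)\,du\ge\lambda(I)\HH(\nu_I)$. Since $\int_{Q\setminus I}m(\nu_u)\,du=-\lambda(I)m(\nu_I)$, Lemma \ref{H}(a) and the Cauchy--Schwarz inequality give
\[
\int_{Q\setminus I}\HH(\nu_u)\,du\ge\frac12\int_{Q\setminus I}m(\nu_u)^2\,du\ge\frac{\lambda(I)^2\,m(\nu_I)^2}{2(1-\lambda(I))} .
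\]
Conversely, given $\gamma$ with $\HH(\gamma)<\infty$, take $\nu_u=\gamma$ on $I$ and $\nu_u=\WW^y$ off $I$, with $y=-\lambda(I)m(\gamma)/(1-\lambda(I))$. Then $m(\nu)=0$ and all the preceding inequalities are equalities. This identifies the cluster set.

If $\kappa=\infty$, the cluster set contains $\{\nu_I:\nu\in\KK_\infty\}=\St$, and it is contained in $\St$ by \eqref{inS}.
\end{proof}

\end{document}
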